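# The sharp decay threshold for the 3D compressible Navier–Stokes equations with degenerate viscosities and far-field vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local existence and uniqueness for the isentropic compressible Navier–Stokes equations on $\mathbb R^3$ with viscosities $\alpha\rho^\delta$ and $\beta\rho^\delta$, $0<\delta<1$, and far-field vacuum. No compatibility condition is needed, and the initial velocity may lie in any Sobolev space above $H^{1/2}$. For densities decaying like $|x|^{-a}$ we find the critical rate $a_*$, which is infinite when $\beta\ge0$. Above it, a dense set of initial velocities admits no solution with $\nabla u\in L^2_tL^\infty_x$.

## 1. Results

We study the Cauchy problem on $\mathbb R^3$, with data $(\rho_0,u_0)$, for
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+A\nabla\rho^\gamma=\operatorname{div}\big(\rho^\delta Q(\nabla u)\big). \tag{1}
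$$
Here $Q(M)=\alpha(M+M^T)+\beta(\operatorname{tr}M)I$, and throughout
$$A>0,\qquad \gamma>1,\qquad 0<\delta<1,\qquad \alpha>0,\qquad 2\alpha+3\beta\ge0 .$$

### Previous results

Xin and Zhu [1] constructed unique local regular solutions under the assumptions
$$\rho_0>0,\qquad \rho_0^{\gamma-1},u_0\in H^3,\qquad \nabla\rho_0^{\delta-1}\in D^1\cap D^2,\qquad \nabla\rho_0^{(\delta-1)/2}\in L^4,$$
or a variant of these, together with three compatibility conditions. Here $D^k$ denotes a homogeneous Sobolev space, with $D^1\subset L^6$.

Li and Li [2] enlarged the range of parameters. Their method was extended to exterior domains by Li, Lü and Yuan [3], whose assumptions are
$$\rho_0^{(1-\delta)/2}u_0\in L^2,\qquad u_0,\ \rho_0^{\gamma-(1+\delta)/2}\in D^1\cap D^2,\qquad \nabla\rho_0^{(\delta-1)/2}\in D^1,$$
and the single compatibility condition $\rho_0^{(\delta-1)/2}\operatorname{div}Q(\nabla u_0)\in L^2$. See also Liu and Zhong [4]. Chen, Zhang and Zhu [5] obtained global radial solutions under the Bresch–Desjardins relation $\beta=2(\delta-1)\alpha$, keeping the three compatibility conditions of [1].

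The hypotheses of [1, 3, 4, 5] all force $\rho_0\gtrsim\langle x\rangle^{-1/(1-\delta)}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. In particular, in three dimensions they exclude finite mass when $\delta\le2/3$.

### New results

Let $\rho_0$ be positive and continuous, with $\rho_0\to0$ at infinity. Let $3<q\le6$. We consider slow and fast decay:

* **(S)** $\nabla\rho_0^{(\delta-1)/2}\in L^q+L^\infty$.
* **(F)** $\rho_0$ is locally Lipschitz and, for some $a>2/(1-\delta)$ and $\kappa>0$,
$$\nabla\log\rho_0=-a\,x/|x|^2+O(|x|^{-1-\kappa})\quad\text{as }|x|\to\infty.$$

The density $\langle x\rangle^{-a}$ satisfies (S) for $0<a\le2/(1-\delta)$ and (F) for all larger $a$. In case (F) put
$$\Gamma=2(2\alpha+\beta)+a\delta\beta .$$
Note that $\Gamma>0$ whenever $\beta\ge0$ or $a\delta<4$.

A *Lipschitz solution* on $[0,T]$ is a distributional solution of the Cauchy problem with $\rho$ bounded, $u\in L^\infty(0,T;L^2_{\rm loc})$ and $\nabla u\in L^1(0,T;L^\infty)$. It is *$L^2$-Lipschitz* if $\nabla u\in L^2(0,T;L^\infty)$.

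**Theorem 1.** *Assume (S), or (F) with $\Gamma>0$. Let $u_0\in W^{\sigma,q}(\mathbb R^3)$ for some $\sigma>0$. Then there are $T,\theta>0$ and a Lipschitz solution with*
$$\rho\in C([0,T];W^{1,q}_{\rm loc}),\qquad u\in C([0,T];L^q_{\rm loc})\cap C((0,T];W^{2,q}_{\rm loc})\cap C^1((0,T];L^q_{\rm loc}),$$
$$\tfrac12\rho_0\le\rho\le2\rho_0,\qquad \|\nabla u(t)\|_\infty\le Ct^{\theta-1}.$$
*For $t>0$, in case (S) we have $u(t,x)\to0$ as $|x|\to\infty$, and in case (F) we have $\int\rho^\delta|Q(\nabla u)|^2dx<\infty$. The solution is unique in the class $\mathbb E^\theta_T$ defined in Section 5.*

**Theorem 2.** *Suppose in addition that $u_0\in H^3$, and that $a>3$ in case (F). Then the solution can be taken $L^2$-Lipschitz, and it satisfies the energy equality if the initial energy is finite. If (S) holds or $a\delta>3$, it is the only $L^2$-Lipschitz solution on $[0,T]$.*

**Theorem 3.** *Assume (F) with $\Gamma<0$, and let $k\ge2$. There is a smooth field $\psi$, with $|\nabla^i\psi|\le C_i\langle x\rangle^{-k-i}$ for all $i$, that has the following property. For every $u_0\in L^2_{\rm loc}$ there is at most one $\tau\in\mathbb R$ such that $(\rho_0,u_0+\tau\psi)$ admits an $L^2$-Lipschitz solution on some time interval.*

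The following is immediate from Theorems 2 and 3.

**Corollary.** *Let $\rho_0=\langle x\rangle^{-a}$ with $a>3$. Put $a_*=\infty$ if $\beta\ge0$, and*
$$a_*=\max\Big\{\frac2{1-\delta},\ \frac{2(2\alpha+\beta)}{\delta|\beta|}\Big\}\quad\text{if }\beta<0 .$$
*If $a<a_*$, every $u_0\in H^3$ admits a local $L^2$-Lipschitz solution. If $a>a_*$, a dense set of $u_0\in H^3$ admits none.*

**What is new.** Case (S) contains all data of [1] and the whole-space version of the class in [3]. It removes every compatibility condition and doubles the admissible decay rate. Taking $q$ near $3$ allows $u_0\in H^{s}$ for every $s>1/2$. For the data of [1], Theorem 2 identifies our solution with the regular solution found there.

Together, the two cases give finite-mass solutions for all admissible parameters, since any $3<a<4/\delta$ is allowed. Under the Bresch–Desjardins relation, $a_*=2/(1-\delta)$, and the endpoint is covered by (S).

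**What is not claimed.** Case (F) with $\Gamma=0$ remains open. In case (F) we do not assert that $u\to0$ at infinity. Indeed, for $a\delta>3$ the solution of Theorem 2 is unique without any prescribed limit at infinity.

**Sources of the method.** Lagrangian coordinates are classical here; see [6], and [7] for their use in stability estimates. Dividing the momentum equation by $\rho^\delta$ follows [2, 3]. Condition (S) is an analogue of the slow-decay condition of Li and Xin [8] for constant viscosity. We also use Kondrat'ev's theory [9, 10] and Hölder maximal regularity [11]. The threshold comes from the computation in Lemma 6.

## 2. Preliminaries

The map $Q$ is symmetric and nonnegative, so $Q(M):\overline M\simeq|Q(M)|^2$. Its kernel $\mathfrak k$ is $\mathfrak{so}(3)$ if $2\alpha+3\beta>0$, and $\mathfrak{so}(3)\oplus\mathbb RI$ otherwise. Since $\alpha+\beta>0$,
$$\int Q(\nabla v):\nabla\bar v\ge\alpha\|\nabla v\|_2^2\qquad(v\in H^1). \tag{2}$$
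Function spaces are complexified in resolvent arguments. Set
$$w=\rho_0^\delta,\qquad m=\rho_0^{1-\delta},\qquad p_0=A\rho_0^{\gamma-\delta},$$
$$\mathcal P_0v=\operatorname{div}Q(\nabla v),\qquad \mathcal Pv=w^{-1}\operatorname{div}(wQ(\nabla v))=\mathcal P_0v+Q(\nabla v)\nabla\log w .$$

**Lagrangian form.** A Lipschitz solution has a bi-Lipschitz flow $\Phi$. Put $v=u\circ\Phi$, $F=\nabla\Phi=I+\int_0^t\nabla v$ and $J=\det F$. The continuity equation is equivalent to $\rho\circ\Phi=\rho_0/J$. Using test functions $\varphi\circ\Phi^{-1}$, the momentum equation is equivalent to
$$\rho_0v_t=\operatorname{div}\big(w\,\Sigma(F,\nabla v)\big),\qquad v(0)=u_0, \tag{3}$$
where
$$\Sigma(F,M)=\big(J^{1-\delta}Q(MF^{-1})-p_0J^{1-\gamma}I\big)F^{-T}.$$

**A length scale.** In case (S), let $r$ be a fixed mollification of $m^{-1/2}$, and put $c=2$. Morrey's inequality gives $r\simeq m^{-1/2}$. In case (F), put
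$$r=\langle x\rangle,\qquad c=a(1-\delta)>2,\qquad b=a\delta,\qquad s=b-3 .$$
Integrating (F) shows that $|x|^a\rho_0$ has a positive limit at infinity.

In both cases $r$ is Lipschitz, $r\to\infty$ at infinity, and
$$1\lesssim r\lesssim\langle x\rangle,\qquad m\simeq r^{-c},\qquad r|\nabla\log\rho_0|\in L^q+L^\infty. \tag{4}$$
In case (F) the last function is bounded.

Cover $\mathbb R^3$ by balls $B_j=B(x_j,\eta_0r_j)$, where $r_j=r(x_j)$, so that the balls $4B_j$ have bounded overlap. The constant $\eta_0$ is small and fixed. On $4B_j$ we have $r\simeq r_j$, and by Morrey's inequality the oscillation of $\log\rho_0$ is $O(\eta_0^{1-3/q})$. In case (F), each dyadic shell contains boundedly many $x_j$. We write $|f|_{p,B}=(|B|^{-1}\int_B|f|^p)^{1/p}$.

**Weights.** An *$N$-weight* is a positive, locally Lipschitz function $\omega$ with $|\nabla\log\omega|\le N/r$. Let $H_\omega$ be the Hilbert space with norm
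$$\|v\|_{1,\omega}^2=\|\omega\nabla v\|_2^2+\|\omega v/r\|_2^2 .$$
Test functions are dense in it, because $r\lesssim\langle x\rangle$. Put
$$\|f\|_{-1,\omega}=\sup\{|\langle f,\omega^2\varphi\rangle|:\|\varphi\|_{1,\omega}\le1\}.$$
By the Riesz theorem, this is comparable to the infimum of $\|\omega rg\|_2+\|\omega G\|_2$ over all decompositions $f=g+\operatorname{div}G$.

**Lemma 4.** *Let $\omega$ be an $N$-weight. Then $\|w^{-1}\operatorname{div}(wG)\|_{-1,\omega}\le C_N\|\omega G\|_2$. For $\operatorname{Re}\lambda\ge0$ and $v\in H_\omega$,*
$$\|v\|_{1,\omega}^2+|\lambda|\int m\omega^2|v|^2\le C_N\big|\langle(\lambda m-\mathcal P)v,\omega^2\bar v\rangle\big|+C_N\|\omega v/r\|_2^2. \tag{5}$$
*The same holds for $\mathcal P_0$. The last term can be absorbed if $|\lambda|mr^2\ge2C_N$ on the support of $v$.*

*Proof.* Since $q>3$, we may use (4), Hölder's inequality and the Gagliardo–Nirenberg inequality for $\omega v/r$. For every $\eta>0$ they give
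$$\|\omega|v||\nabla\log w|\|_2\le\eta\|v\|_{1,\omega}+C_{\eta,N}\|\omega v/r\|_2 .$$
This proves the first assertion. It also shows that the pairing in (5) equals
$$\lambda\int m\omega^2|v|^2+\int Q(\nabla(\omega v)):\nabla(\omega\bar v),$$
up to an error at most $\eta\|v\|_{1,\omega}^2+C_{\eta,N}\|\omega v/r\|_2^2$. Now use (2) and the inequality
$$|\lambda y_1+y_2|\ge(|\lambda|y_1+y_2)/\sqrt2\qquad(y_1,y_2\ge0,\ \operatorname{Re}\lambda\ge0). \tag{6}$$
∎

**Lemma 5.** *Let $\mathcal P'=\mathcal P_0$ in case (S) and $\mathcal P'=\mathcal P$ in case (F). Let $p\in\{2,q\}$ and $\operatorname{Re}\lambda\ge0$. If $v\in H^1(4B_j)$ and $(\lambda m-\mathcal P')v=g\in L^p(4B_j)$, then, uniformly in $j$ and $\lambda$,*
$$|r\lambda mv|_{p,B_j}+\sum_{i=0}^2|r^{i-1}\nabla^iv|_{p,B_j}\lesssim|rg|_{p,4B_j}+|\nabla v|_{2,4B_j}+|v/r|_{2,4B_j}.$$

*Proof.* Elliptic regularity gives $v\in W^{2,p}_{\rm loc}$. Rescale space by $r_j$, so that the first-order coefficient of $\mathcal P'$ is uniformly bounded. Mikhlin's theorem gives
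$$|\lambda'|\|\varphi\|_p+\|\nabla^2\varphi\|_p\le C_p\|(\lambda'-\mathcal P_0)\varphi\|_p\qquad(\operatorname{Re}\lambda'\ge0).$$
Apply this to a cutoff of $v$, with $\lambda'=\lambda m(x_j)r_j^2$. The error from freezing $m$ is absorbed because $\eta_0$ is small. Take first $p=2$. Then use $H^1\subset L^q$ and repeat on a smaller ball with $p=q$. ∎

## 3. The operator at infinity

In this section we assume (F). At infinity, $\mathcal P$ is asymptotic to
$$\mathcal P_bv=\operatorname{div}Q(\nabla v)-b|x|^{-2}Q(\nabla v)x .$$
Define
$$L_\mu=\{G:r^{-3/2-\mu}G\in L^2\},\qquad W^k_\mu=\{v:r^{i-1}\nabla^iv\in L_\mu,\ 0\le i\le k\}.$$
Thus $\mu$ measures the growth of $\nabla v$, and $\int w|G|^2\simeq\|G\|_{L_{s/2}}^2$. The spaces $\dot L_\mu$ and $\dot W^k_\mu$ on $\mathbb R^3\setminus\{0\}$ are defined with $|x|$ in place of $r$.

Write $\hat x=x/|x|$. Call $z\in\mathbb C$ a *root* if $\mathcal P_bh=0$ has a nonzero solution $h=|x|^{1+z}\Theta(\hat x)$. Call $\mu\in\mathbb R$ *regular* if no root has real part $\mu$.

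The substitution $v=|x|V(\log|x|,\hat x)$ turns $|x|\mathcal P_b$ into a translation-invariant elliptic system on $\mathbb R\times S^2$. The following facts are therefore classical [9, 10]. They hold for every real $b$, including $b=0$.

* **(K1)** Each vertical strip of finite width contains finitely many roots.
* **(K2)** If $\mu$ is regular, then $|x|\mathcal P_b:\dot W^2_\mu\to\dot L_\mu$ is an isomorphism. Moreover, if $v\in\dot W^1_\mu$ and $\mathcal P_bv=g+\operatorname{div}G$, then
$$\|v\|_{\dot W^1_\mu}\lesssim\||x|g\|_{\dot L_\mu}+\|G\|_{\dot L_\mu}.$$
The second statement follows by duality and interpolation from the first, applied to the operator and its adjoint.
* **(K3)** Let $\mu<\mu'$ be regular, $v\in\dot W^2_{\mu'}$ and $|x|\mathcal P_bv\in\dot L_\mu$. Then $v-h\in\dot W^2_\mu$, where $h$ is a finite sum of solutions $|x|^{1+z}\sum_i(\log|x|)^i\Theta_i(\hat x)$ of $\mathcal P_bh=0$. The exponents $z$ are roots with $\mu<\operatorname{Re}z<\mu'$.

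**Lemma 6.** *Let $b>3$.*

1. *If $\Gamma>0$, the only roots with $0\le\operatorname{Re}z\le s$ are $0$ and $s$. The solutions in (K3) with $z=0$ are exactly the fields $Mx$ with $M\in\mathfrak k$.*
2. *If $\Gamma<0$, there is a real root $z_0\in(0,s/2]$.*

*Proof.* Normalize $\alpha=1$, and put
$$\nu=2+\beta\ge\tfrac43,\qquad K=2+3\beta\ge0,\qquad \zeta=z(z-s).$$
If $0\le\operatorname{Re}z\le s$, then $\operatorname{Re}\zeta\le0$.

We expand in vector spherical harmonics. Let $Y$ be a spherical harmonic of degree $n$, let $L=n(n+1)$, and let $\nabla_S$ be the gradient on $S^2$.

For $v=|x|^{1+z}\hat x\times\nabla_SY$ with $n\ge1$, we have $\operatorname{div}v=0$ and
$$|x|^2\Delta v=((z+1)(z+2)-L)v,\qquad Q(\nabla v)x=zv.$$
The equation is therefore $\zeta=L-2$. In the strip this forces $n=1$ and $z\in\{0,s\}$. The zero $z=0$ is simple and gives the rotations.

For $v=|x|^{1+z}(\xi_1Y\hat x+\xi_2\nabla_SY)$, put $d_1=(z+3)\xi_1-L\xi_2$ and $d_2=(z+2)\xi_2-\xi_1$. Then
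$$\operatorname{div}v=|x|^zd_1Y,\qquad \operatorname{curl}v=|x|^zd_2\,\hat x\times\nabla_SY .$$
Since $\mathcal P_0=\nu\nabla\operatorname{div}-\operatorname{curl}\operatorname{curl}$, we obtain
$$\mathcal P_0v=|x|^{z-1}\big[(\nu zd_1+Ld_2)Y\hat x+(\nu d_1+(z+1)d_2)\nabla_SY\big],$$
$$Q(\nabla v)\hat x=|x|^z\big[(2(z+1)\xi_1+\beta d_1)Y\hat x+(\xi_1+z\xi_2)\nabla_SY\big].$$
Hence $\mathcal P_b$ acts on $(\xi_1,\xi_2)$ by the matrix
$$\begin{pmatrix}\nu\zeta-bK-L& L\,(K+\beta s-(\nu-1)z)\\ K-s+(\nu-1)z&\zeta+2-\nu L\end{pmatrix}.$$

For $n=0$ only the first entry is present, and the equation is $\nu\zeta=bK$. It has a root in the strip only if $K=0$. In that case $z\in\{0,s\}$, and the simple zero $z=0$ gives $v=x$.

For $n\ge1$ the determinant is
$$\nu\zeta^2-\big(2\nu(L-1)+bK\big)\zeta+L\,\Pi(L), \tag{7}$$
where
$$\Pi(L)=(bK+L)(\nu-2/L)-(K+\beta s)(K-s).$$
The function $\Pi$ is increasing on $[2,\infty)$, and expansion gives
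$$\Pi(2)=(b-2)(2\nu+b\beta)=(b-2)\Gamma .$$
If $\Gamma>0$, the two zeros $\zeta$ of (7) have positive sum and positive product. They therefore have positive real parts and give no root in the strip. Simple zeros of the scalar equations produce no logarithms, so part 1 follows.

For $L=2$, (7) factors as $(\zeta-b+2)(\nu\zeta-2\Gamma)$. Since $\beta/\nu\ge-1/2$, the equation $z(z-s)=2\Gamma/\nu$ has discriminant
$$s^2+8\Gamma/\nu\ge(b-3)^2+16-4b=(b-5)^2\ge0.$$
If $\Gamma<0$, its smaller root lies in $(0,s/2]$. ∎

The next estimate does not depend on the sign of $\Gamma$. We use it for both existence and non-existence.

**Proposition 7.** *Let $\mu\le\mu'$ and $\mu+\mu'\le s$, with $\mu'$ regular, and let $N>0$. There are constants $\lambda_0,C$ with the following property.*

*Let $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge\lambda_0$ and $R=|\lambda|^{1/(c-2)}$. Let $\omega$ be a radial $N$-weight equal to a constant multiple of $r^{-3/2-\mu'}$ for $r\ge R$. Put $\omega_*=\omega\max(1,r/R)^{\mu'-\mu}$. If $v\in H_\omega$ and $\omega_*Q(\nabla v)\in L^2$, then*
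$$\|v\|_{1,\omega}\le C\|(\lambda m-\mathcal P)v\|_{-1,\omega_*}.$$

*Proof.* Put $f=(\lambda m-\mathcal P)v$, and note that
$$|\lambda|mr^2\simeq(R/r)^{c-2}. \tag{8}$$
Fix a large constant $\Lambda$, then take $\lambda_0$ so large that $R>4\Lambda$. Let $\mathcal M=\{R/(2\Lambda)\le r\le2\Lambda R\}$.

*Step 1: reduction to $\mathcal M$.* Take a smooth partition $1=\chi_1+\chi_2+\chi_3$ with $|\nabla^l\chi_i|\lesssim r^{-l}$ for $l\le2$. We require that $\chi_1$ be supported in $r\le R/\Lambda$, that $\chi_3$ be supported in $r\ge\Lambda R$, and that $\chi_2$ and all $\nabla\chi_i$ be supported in $\mathcal M$. Writing the first-order part of each commutator in divergence form gives
$$\|[\mathcal P,\chi_i]v\|_{-1,\omega}\lesssim\|\omega v/r\|_{L^2(\mathcal M)}.$$

Apply (5) to $\chi_1v$ and $\chi_2v$. For $\chi_1v$ the last term is absorbed, by (8). Apply (K2) to $\chi_3v$. The error satisfies
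$$\|(\lambda m+\mathcal P_b-\mathcal P)(\chi_3v)\|_{-1,\omega}\lesssim(\Lambda^{2-c}+\Lambda^{-\kappa})\|\chi_3v\|_{1,\omega},$$
and is also absorbed. Thus
$$\|v\|_{1,\omega}\lesssim\|f\|_{-1,\omega_*}+\|\omega v/r\|_{L^2(\mathcal M)}. \tag{9}$$

*Step 2: the estimate on $\mathcal M$.* Let $\phi=\omega r^{b/2}$ for $r\le R/\Lambda$, and extend $\phi$ continuously by a constant. Then $|\nabla\log\phi|\le(N+b/2)/r$. With constants depending on $\Lambda$,
$$w\phi^2\simeq\omega^2\ \text{ for }r\le2\Lambda R,\qquad w\phi^2\lesssim\omega\omega_*\ \text{ everywhere}.$$
The second bound uses $3+\mu+\mu'\le b$.

Test the equation with $w\phi^2\chi(x/\varrho)\bar v$, where $0\le\chi\in C_c^\infty$ equals $1$ near $0$, and use (6). There are three error terms.

* The source term is $O(\|f\|_{-1,\omega_*}\|v\|_{1,\omega})$.
* The term containing $Q(\nabla v)$ and $\nabla\chi$ tends to $0$ as $\varrho\to\infty$, since $\omega_*Q(\nabla v)$ and $\omega v/r$ lie in $L^2$.
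* The term containing $Q(\nabla v)$ and $\nabla\phi$ is bounded by a small multiple of the dissipation plus $C\int_{r\le R/\Lambda}w\phi^2|v|^2r^{-2}$. Here $C$ is independent of $\Lambda$, so (8) allows us to absorb this term.

We conclude that
$$\|\omega v/r\|^2_{L^2(\mathcal M)}\lesssim|\lambda|\int mw\phi^2|v|^2\lesssim\|f\|_{-1,\omega_*}\|v\|_{1,\omega}.$$
Insert this in (9) and use Young's inequality. ∎

## 4. The linear semigroup

In Sections 4 and 5 we assume (S), or (F) with $\Gamma>0$.

In case (S), fix $\mu_0\in\{-1,0\}$ and put $\mathcal K=\{0\}$.

In case (F), put
$$\mu_*=\min(0,s/2),\qquad\mu_0=\mu_*-\varepsilon,\qquad\mu_1=\mu_*+\varepsilon .$$
Choose $\varepsilon>0$ so small that $2\varepsilon<\min(\kappa,c-2)$, that $\mu_0>-3/2$, and that no root has real part in $[\mu_0,\mu_1]\setminus\{\mu_*\}$. Let $\mathcal K=\{Mx:M\in\mathfrak k\}$ if $b\ge3$. Let $\mathcal K$ be the constant fields if $b=1$, and let $\mathcal K=\{0\}$ otherwise.

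Let $\mathcal B$ be the space of functions $f$ for which the sequence $(r_j^{-\mu_0}|f|_{q,B_j})_j$ lies in $c_0$ in case (S), or in $\ell^2$ in case (F). With their natural norms, define the Banach spaces
$$\mathcal A=\{G:G,\ r\nabla G\in\mathcal B\},\qquad X=\{f:rmf\in\mathcal B\},$$
$$D=\{v:v/r,\ \nabla v,\ r\nabla^2v\in\mathcal B\}\oplus\mathcal K .$$
The following facts come from (4) and the Sobolev embedding on each ball.

* $D$ is continuously and densely embedded in $X$.
* $\mathcal A$ is a Banach algebra of continuous functions vanishing at infinity.
* The map $\mathcal DG=\rho_0^{-1}\operatorname{div}(wG)$ is bounded from $\mathcal A$ to $X$.
* $p_0\in\mathcal A$, because $p_0\lesssim r^{-2}$ and $\mu_0>-2$.

Since $Q(\nabla h)=0$ for $h\in\mathcal K$, the operator $\mathcal L=-m^{-1}\mathcal P$ is bounded from $D$ to $X$.

**Proposition 8.** *For $\operatorname{Re}\lambda\ge0$ and $|\lambda|$ large, $\lambda+\mathcal L:D\to X$ is bijective, and $|\lambda|\|v\|_X\lesssim\|(\lambda+\mathcal L)v\|_X$.*

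*Proof in case (S).* Interpolation on each ball gives, for every $\eta>0$,
$$\|r^{-\mu_0}\nabla v\|_\infty+\|v/r\|_{\mathcal B}\le\eta\|v\|_D+C_\eta\|v\|_X. \tag{10}$$
Let $\mathcal L_0=-m^{-1}\mathcal P_0$. For large $|\lambda|$, Lemma 5 and (10) give
$$|\lambda|\|v\|_X+\|v\|_D\lesssim\|(\lambda+\mathcal L_0)v\|_X .$$
If $f\in X$ has compact support, Lemma 4 and the Lax–Milgram theorem solve $(\lambda m-\mathcal P_0)v=mf$ in $H_\omega$, with $\omega=r^{-3/2-\mu_0}$. By Lemma 5, $v\in D$. The range of $\lambda+\mathcal L_0$ is thus closed and dense, so it is all of $X$.

Finally, $\|(\mathcal L-\mathcal L_0)v\|_X\lesssim\|r^{-\mu_0}\nabla v\|_\infty$ by (4). A Neumann series and (10) finish the proof.

*Proof in case (F).* Let $f\in X$. Then $rmf\in L_{\mu_0}$ by Hölder's inequality. Fix a smooth cutoff $\chi$ that vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$.

*Step 1: a weak solution.* Let $\mathcal V$ be the completion of $C_c^\infty$ in the norm
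$$\|v\|_{\mathcal V}^2=\int\rho_0|v|^2+w|Q(\nabla v)|^2 .$$
Apply (K2) for $\mathcal P_0$ to $\chi v$, with $G=Q(\nabla(\chi v))$, and apply (2) to $(1-\chi)v$. This gives
$$\|v\|_{W^1_\mu}\le C_\mu\|v\|_{\mathcal V}\qquad(\mu>s/2). \tag{11}$$
Exponents that are not regular for $\mathcal P_0$ follow by monotonicity in $\mu$.

Moreover,
$$\Big|\int\rho_0f\cdot\bar\varphi\Big|\lesssim\|rmf\|_{L_{\mu_0}}\|\varphi/r\|_{L_{s-\mu_0}},\qquad s-\mu_0>s/2.$$
The Lax–Milgram theorem therefore gives $v\in\mathcal V$ with $(\lambda m-\mathcal P)v=mf$. By (11) and Lemma 5, $v\in W^2_\mu$ for all $\mu>s/2$.

*Step 2: $v\in D$.* If $v\in W^2_\mu$, the equation and the choice of $\varepsilon$ give
$$|x|\mathcal P_b(\chi v)\in\dot L_{\tilde\mu}\qquad\text{for all }\tilde\mu\ge\max(\mu_0,\mu-2\varepsilon).$$
If $s>0$, there is no root with $0<\operatorname{Re}z<s$, by Lemma 6. Finitely many applications of (K3) then give $v\in W^2_{\mu_1}$. If $s\le0$, this is already known. One more application gives $\chi v-h\in\dot W^2_{\mu_0}$, where all exponents in $h$ have real part $\mu_*$.

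We claim that $h\in\mathcal K$. For $s>0$ this is Lemma 6.

Let $s\le0$. Then $|x|^{-s/2}Q(\nabla h)$ is an exponential polynomial in $\log|x|$ with purely imaginary exponents. Since $v\in\mathcal V$, it is square integrable on $(0,\infty)\times S^2$, so it vanishes. Hence $h$ is a conformal Killing field, and so a polynomial of degree at most two. By its form, it is homogeneous of degree $1+s/2\le1$. Thus $h=0$ unless $b=1$ or $b=3$, and in those cases $h\in\mathcal K$.

Now $v-h\in W^2_{\mu_0}$ and $(\lambda+\mathcal L)(v-h)=f-\lambda h\in X$. Lemma 5 gives $v\in D$.

*Step 3: the bound.* Let $v\in D$ and $f=(\lambda+\mathcal L)v$. Then $v\in W^1_{\mu_1}$ and $Q(\nabla v)\in L_{\mu_0}$. Apply Proposition 7 with $(\mu,\mu')=(\mu_0,\mu_1)$ and
$$\omega=r^{-3/2-\mu_0}\max(1,r/R)^{-2\varepsilon},\qquad\omega_*=r^{-3/2-\mu_0}.$$
We get $\|v\|_{1,\omega}\lesssim\|f\|_X$.

The balls with $r_j\le R$ contribute $O(\|f\|_X)$ to $|\lambda|\|v\|_X$, by Lemma 5. For $r_j>R$, (8) and the Sobolev inequality give
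$$|r\lambda mv|_{q,B_j}\lesssim(r_j/R)^{-2\varepsilon}\big(|\nabla v|_{2,B_j}+|v/r|_{2,B_j}\big).$$
So these balls contribute $O(\|v\|_{1,\omega})$. This proves the bound, and with it injectivity. ∎

By the open mapping theorem, the norm of $D$ is equivalent to the graph norm of $\mathcal L$. We use the following standard consequences of Proposition 8 [11, Chapters 2 and 4], for $0<t\le T\le1$ and $i=1,2$.

* **(A1)** $-\mathcal L$ generates an analytic $C_0$-semigroup on $X$, and $\|\mathcal L^ie^{-t\mathcal L}\|\lesssim t^{-i}$.
* **(A2)** If $u_0\in(X,D)_{\theta_0,\infty}$, then $\|\mathcal L^ie^{-t\mathcal L}u_0\|_X\lesssim t^{\theta_0-i}$.
* **(A3)** Let $0<\theta<1$, $f\in C^\theta([0,T];X)$ and $f(0)=0$. Put $\mathcal Gf(t)=\int_0^te^{-(t-t')\mathcal L}f(t')\,dt'$. Then $(\mathcal Gf)_t$ and $\mathcal L\mathcal Gf$ vanish at $0$ and have $C^\theta$ seminorms at most $C_\theta[f]_{C^\theta}$.

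**Lemma 9.** *Let $d=1-\mu_0-3/q$. For each $\sigma>0$, $W^{\sigma,q}\subset(X,D)_{\theta_0,\infty}$ for some $\theta_0\in(0,1)$. For $\sigma=2$ one can take $\theta_0=1-d/c$.*

*Proof.* Note that $0<d<2\le c$. The ball $B_j$ contributes $O(r_j^{d-c}\|v\|_{L^q(B_j)})$ to $\|v\|_X$. For compactly supported $v$, it contributes $O(r_j^d\|v\|_{W^{2,q}(B_j)})$ to $\|v\|_D$.

Take a smooth partition of unity subordinate to $(2B_j)$, with uniformly bounded first and second derivatives. Let $\chi_R$ be its sum over $r_j\le R$.

Let $\sigma<1$, which we may assume for the first claim, and let $u_\ell$ be the mollification of $u_0$ at scale $\ell\le1$. In case (F) the sums over $j$ are geometric. In both cases, for $R\ge1$,
$$\|u_0-\chi_Ru_\ell\|_X+t\|\chi_Ru_\ell\|_D\lesssim\ell^\sigma+R^{d-c}+tR^d\ell^{-2}.$$
Take $\ell=1/R=t^{1/8}$.

For $\sigma=2$ use $\chi_Ru_0$ instead. The bound becomes $R^{d-c}+tR^d$, and we take $R=t^{-1/c}$. ∎

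## 5. Proof of Theorem 1

Fix $0<\theta<\theta_0$. For functions on $(0,T]$ with values in a Banach space $E$, put
$$\|f\|_{\mathcal C^\theta(E)}=\sup_t t^{1-\theta}\|f(t)\|+\sup_{t/2\le t'<t}t\,\frac{\|f(t)-f(t')\|}{(t-t')^\theta},$$
$$|g|_*=\sup_t\|g(t)\|+\sup_tt\|g_t(t)\| .$$
Directly from these definitions, for any bounded bilinear product,
$$\|gf\|_{\mathcal C^\theta}\lesssim|g|_*\|f\|_{\mathcal C^\theta},\qquad \|g\|_{\mathcal C^\theta}\lesssim T^{1-\theta}|g|_*,\qquad\Big|\int_0^tf\Big|_*\lesssim T^\theta\|f\|_{\mathcal C^\theta}. \tag{12}$$
Let $\mathbb E=\mathbb E^\theta_T$ be the space of functions $V$ with
$$\|V\|_{\mathbb E}=\|V\|_{\mathcal C^\theta(D)}+\|V_t\|_{\mathcal C^\theta(X)}<\infty.$$
It is contained in $C([0,T];X)$.

**Linear estimates.** Uniformly for $T\le1$,
$$\|e^{-t\mathcal L}u_0\|_{\mathbb E}\lesssim T^{\theta_0-\theta},\qquad\|\mathcal Gf\|_{\mathbb E}\lesssim\|f\|_{\mathcal C^\theta(X)}. \tag{13}$$
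The first bound follows from (A2).

For the second, normalize $\|f\|_{\mathcal C^\theta(X)}=1$ and fix $t_0\le T$. Use a smooth cutoff to write $f=f_1+f_2$, where $f_1=0$ for $t\le t_0/8$ and $f_2=0$ for $t\ge t_0/4$. Then
$$[f_1]_{C^\theta[0,t_0]}\lesssim t_0^{-1},\qquad\|f_2\|_{L^1(0,T;X)}\lesssim t_0^\theta.$$
Apply (A3) to $f_1$ and (A1) to $f_2$. On $[t_0/2,t_0]$, both $(\mathcal Gf)_t$ and $\mathcal L\mathcal Gf$ then have size $O(t_0^{\theta-1})$ and Hölder seminorm $O(t_0^{-1})$. Together with (12), this proves (13).

**A moving frame.** Let $\mathcal A^+=\mathbb R\oplus\mathcal A$. For $V\in D$, the matrix $\nabla V$ has entries in $\mathcal A^+$. Denote its limit at infinity by $\Omega(V)\in\mathfrak k$. It vanishes unless (F) holds with $b\ge3$.

For every $j$ we have $|\Omega(V)|\lesssim|V/r|_{q,B_j}+r_j^{\mu_0}\|V\|_D$. Choosing $r_j$ large gives
$$|\Omega(V)|\le\eta\|V\|_D+C_\eta\|V\|_X\qquad(\eta>0). \tag{14}$$

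Given $V\in\mathbb E$, define a matrix $S(t)$ and an $\mathcal A^+$-valued matrix $F(t)$ by
$$S_t=S\,\Omega(V),\qquad F_t=S\nabla V,\qquad S(0)=F(0)=I .$$
We say that a Lipschitz solution is *of class $\mathbb E^\theta_T$* if its Lagrangian velocity is $v=SV$ with $V\in\mathbb E^\theta_T$. When $\Omega\equiv0$, this just means $v\in\mathbb E_T^\theta$.

Equation (3) becomes
$$V_t+\mathcal LV=\mathcal N(V):=\mathcal DG(V)-\Omega(V)V,\qquad V(0)=u_0, \tag{15}$$
where
$$G(V)=S^{-1}\Sigma(F,S\nabla V)-Q(\nabla V)=\mathsf B(S,F)\nabla V+p_0\,\mathsf b(S,F).$$
The coefficients $\mathsf B$ and $\mathsf b$ are real analytic near $(I,I)$, and $\mathsf B(I,I)=0$. Their power series define analytic maps on matrices over $\mathcal A^+$ near $(I,I)$.

The limit of $F$ at infinity is $S$. Conjugation by $S$ preserves the Lie algebra $\mathfrak k$, so $Q(S\Omega S^{-1})=Q(\Omega)=0$. Hence $G(V)$ vanishes at infinity. It therefore takes values in $\mathcal A$, and $\mathcal DG(V)$ takes values in $X$.

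**Contraction.** Consider the complete metric space
$$\mathbb B=\{V\in\mathbb E:V(0)=u_0,\ \|V\|_{\mathbb E}\le1\}.$$
For $V,V_1,V_2\in\mathbb B$, Gronwall's inequality and (12) give
$$|(S,F)-(I,I)|_*\lesssim T^\theta,\qquad|(S_1,F_1)-(S_2,F_2)|_*\lesssim T^\theta\|V_1-V_2\|_{\mathbb E}.$$
By (12) again, for small $T$,
$$\|G(V)\|_{\mathcal C^\theta(\mathcal A)}\lesssim T^\theta+T^{1-\theta},\qquad\|G(V_1)-G(V_2)\|_{\mathcal C^\theta(\mathcal A)}\lesssim T^\theta\|V_1-V_2\|_{\mathbb E}.$$

For the term $\Omega(V)V$, we compute $|\cdot|_*$ in $X$ and find
$$|V|_*\lesssim1+\|u_0\|_X,\qquad|V_1-V_2|_*\lesssim T^\theta\|V_1-V_2\|_{\mathbb E}.$$
By (12) and (14),
$$\|\Omega(V)\|_{\mathcal C^\theta}\le\eta+C_\eta T^{1-\theta}|V|_*,\qquad\|\Omega(V_1-V_2)\|_{\mathcal C^\theta}\le(\eta+C_\eta T)\|V_1-V_2\|_{\mathbb E}.$$
Thus both the supremum and the Lipschitz constant of $\mathcal N:\mathbb B\to\mathcal C^\theta(X)$ tend to $0$ with $T$. By (13), the map $V\mapsto e^{-t\mathcal L}u_0+\mathcal G\mathcal N(V)$ is a contraction of $\mathbb B$ for all small $T$. Its fixed point solves (15).

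**Uniqueness.** Shrink $T$ so that $T^{\theta/2}\le1/2$ and the contraction also holds with exponent $\theta/2$ on every $(0,t]$, $t\le T$. Our solution then has $\|V\|_{\mathbb E^{\theta/2}_T}\le1/2$.

If $\tilde V\in\mathbb E_T^\theta$ is another solution, then $t\mapsto\|\tilde V\|_{\mathbb E_t^{\theta/2}}$ is continuous and tends to $0$ as $t\to0$. As long as this norm is at most $1$, the contraction gives $\tilde V=V$, so the norm is at most $1/2$. Hence $\tilde V=V$ on $[0,T]$.

**Return to Eulerian variables.** Put $v=SV$ and $\Phi=x+\int_0^tv$. Then
$$|\nabla\Phi-I|\lesssim T^\theta,\qquad|\Phi-x|\lesssim T^\theta r .$$
For small $T$, each $\Phi(t)$ is a $C^1$ diffeomorphism of $\mathbb R^3$, and $\Phi\in C([0,T];W^{2,q}_{\rm loc})$. The functions $\rho=(\rho_0/J)\circ\Phi^{-1}$ and $u=v\circ\Phi^{-1}$ solve (1) and have the stated regularity. The bound on the oscillation of $\log\rho_0$ gives $\frac12\rho_0\le\rho\le2\rho_0$.

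In case (S) take $\mu_0=-1$. Every element of $D$ then vanishes at infinity. In case (F), $Q(\nabla vF^{-1})\in\mathcal A\subset L_{s/2}$, so the dissipation is finite for $t>0$. ∎

## 6. A stability estimate and the proof of Theorem 2

In the next lemma we assume (S), or (F) with $b>3$ and any value of $\Gamma$.

Let $u_1,u_2$ be the velocities of two $L^2$-Lipschitz solutions with the same initial density. Suppose their initial velocities differ by $\psi\in W^{1,\infty}$. Let $y=v_1-v_2$ be the difference of their Lagrangian velocities, and put
$$g(t)=1+\|\nabla u_1(t)\|_\infty+\|\nabla u_2(t)\|_\infty,\qquad\vartheta(T)=\sqrt T\,\|g\|_{L^2(0,T)}.$$
Let $\chi(t)$ be Lipschitz and nonincreasing, with $\chi(0)=1$ and $\chi(T)=0$. Put $W=\chi\,(y-\psi)$.

In case (S), take $\omega=\langle x\rangle^{-3}$. In case (F), fix $N$ and a regular $\mu\in(0,s/2]$, and let $\omega$ be any radial $N$-weight proportional to $r^{-3/2-\mu}$ for $r\ge\lambda^{1/(c-2)}$. Since $|\nabla y|+|y|/\langle x\rangle\lesssim g(t)$, in both cases $y\in L^2(0,T;H_\omega)$. For real $\lambda>0$ write
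$$[f]_{\pm1}^2=\int_0^Te^{-2\lambda t}\|f(t)\|_{\pm1,\omega}^2\,dt .$$

**Lemma 10.** *There are $\vartheta_0,\lambda_0>0$ such that the following holds for $\vartheta(T)\le\vartheta_0$ and $\lambda\ge\lambda_0$. With all terms extended by zero outside $(0,T)$,*
$$mW_t-\mathcal PW=\chi\mathcal P\psi+f\quad\text{on }\mathbb R\times\mathbb R^3, \tag{16}$$
*where*
$$[W]_1\lesssim\lambda^{-1/2}\|\psi\|_{1,\omega}+[\chi'(y-\psi)]_1,$$
$$[f]_{-1}\lesssim\vartheta(T)\lambda^{-1/2}\|\psi\|_{1,\omega}+[\chi'(y-\psi)]_1 .$$
*The constants do not depend on the solutions or on $T,\lambda,\chi,\omega$.*

*Proof.* Subtracting the equations (3) gives (16) with
$$f=w^{-1}\operatorname{div}(w\chi G)+m\chi'(y-\psi),$$
$$G=\Sigma(F_1,\nabla v_1)-\Sigma(F_2,\nabla v_2)-Q(\nabla y).$$
Since $|F_i-I|\lesssim\vartheta(T)$,
$$|G|\lesssim\vartheta(T)|\nabla y|+g(t)\int_0^t|\nabla y|\,dt' .$$
The function $e^{-\lambda t}\chi(t)$ is nonincreasing, and $mr^2\lesssim1$. The Cauchy–Schwarz inequality in time and Lemma 4 therefore give
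$$[f]_{-1}\lesssim\vartheta(T)\big([W]_1+\lambda^{-1/2}\|\psi\|_{1,\omega}\big)+[\chi'(y-\psi)]_1 .$$

Take the Laplace transform of (16) on the line with real part $\lambda$. At each point of this line, apply Lemma 4 in case (S), or Proposition 7 with $\mu'=\mu$ in case (F). Plancherel's theorem gives
$$[W]_1\lesssim\lambda^{-1/2}\|\psi\|_{1,\omega}+[f]_{-1}.$$
For small $\vartheta_0$, the last two estimates imply the lemma. ∎

**Proof of Theorem 2.**

*Regularity.* We have $H^3\subset W^{2,q}$. By Lemma 9 we may take $\theta>1/2$ provided $2d<c$. Then $V\in L^2(0,T;D)$, and the solution is $L^2$-Lipschitz.

In case (F), let $q\downarrow3$ and $\varepsilon\downarrow0$. Then $2d\to\max(0,3-b)$, which is less than $c$ because $b+c=a>3$.

In case (S), take $\mu_0=0$, so that $d\le1/2$. The spaces with $\mu_0=-1$ embed in those with $\mu_0=0$. By the uniqueness in Section 5, the two constructions agree after shrinking $T$.

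*Energy.* Put
$$e=\tfrac12\rho_0|v|^2+\tfrac A{\gamma-1}\rho_0^\gamma J^{1-\gamma},\qquad\mathfrak d=wJ^{1-\delta}Q(\nabla vF^{-1}):\nabla vF^{-1}.$$
Equation (3) gives $e_t+\mathfrak d=\operatorname{div}(w\Sigma^Tv)$. By a cutoff argument, the energy equality
$$\int e(t)+\int_0^t\!\!\int\mathfrak d=\int e(0)$$
follows once $w|\Sigma||v|/r\in L^1((0,T)\times\mathbb R^3)$.

In case (F) this holds because $\Sigma\in L^2(0,T;L_{\mu_0})$, $v/r\in L^2(0,T;L_{\mu_1})$ and $\mu_0+\mu_1\le s$.

In case (S) we have $w/r^2\simeq\rho_0$, so $w|\Sigma||v|/r\le\eta\mathfrak d+C_\eta e$. Multiply the local identity by $\langle x/\varrho\rangle^{-N}$, with $N$ large and $\varrho\ge1$. The logarithmic gradient of this weight is $O(1/r)$, uniformly in $\varrho$. Gronwall's inequality and the limit $\varrho\to\infty$ give $e\in L^\infty_tL^1_x$ and $\mathfrak d\in L^1_{t,x}$, as required.

*Uniqueness.* Apply Lemma 10 with $\psi=0$ and a fixed weight, namely $\omega=r^{-3/2-\mu}$ in case (F). Given $T'<T$, take $\chi=1$ on $[0,T']$. Then $[W]_1\le Ce^{-\lambda T'}$. Letting $\lambda\to\infty$ gives $y=0$ on $(0,T')$. So two solutions agree on $[0,T]$ whenever $\vartheta(T)\le\vartheta_0$.

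Now let $u_1$ be our solution, and shrink $T$ so that $\vartheta(T)<\vartheta_0$ when $u_2=u_1$. If another solution agrees with $u_1$ up to a time $t_0\in[0,T)$, then $\vartheta(t_1)\le\vartheta_0$ for some $t_1>t_0$. The two solutions then agree up to $t_1$, and hence on all of $[0,T]$. ∎

## 7. Proof of Theorem 3

Here $\Gamma<0$, so $b>4$. By Lemma 6 there is a real solution $h=|x|^{1+z_0}\Theta(\hat x)\ne0$ of $\mathcal P_bh=0$, with $0<z_0\le s/2$. Fix a regular $\mu$ with
$$\max(0,z_0-c+2)<\mu<z_0 .$$
Put
$$m_1=2\lim_{|x|\to\infty}|x|^cm,\qquad\mathcal T=m_1|x|^{-c}-\mathcal P_b,\qquad\omega_\infty=|x|^{-3/2}\min(|x|^{k+2},|x|^{-\mu}).$$

### Step 1: an unsolvable model problem

For large $\Lambda$, (K2) and a Neumann series give $\tilde h\in\dot W^2_\mu$ with
$$\mathcal P_b\tilde h=m_1\mathbf 1_{|x|>\Lambda}|x|^{-c}(h+\tilde h).$$
Let $U^*$ be $h+\tilde h$ multiplied by a smooth cutoff that vanishes for $|x|\le2\Lambda$ and equals $1$ for $|x|\ge3\Lambda$. Then
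$$U_0:=m_1^{-1}|x|^c\,\mathcal TU^*$$
is smooth and supported in $2\Lambda\le|x|\le3\Lambda$.

**Claim.** *There is no $U\in H^1_{\rm loc}(\mathbb R^3\setminus\{0\})$ with*
$$\mathcal TU=m_1|x|^{-c}U_0,\qquad\omega_\infty\big(|\nabla U|+|U|/|x|\big)\in L^2. \tag{17}$$

Suppose that there is, and put $Z=U-U^*$. Then $\mathcal TZ=0$. Test this equation with $|x|^{-b}\phi^2Z$, where $0\le\phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$. We get
$$E(\phi):=\int\phi^2\big(|x|^{-a}|Z|^2+|x|^{-b}|Q(\nabla Z)|^2\big)\lesssim\int|x|^{-b}\phi|\nabla\phi||Q(\nabla Z)||Z|, \tag{18}$$
and consequently
$$E(\phi)\lesssim\int|x|^{-b}|\nabla\phi|^2|Z|^2. \tag{19}$$

Let $I(\varrho)=\int_{\varrho<|x|<2\varrho}|Z|^2$. By (19),
$$I(\varrho)\lesssim\varrho^{c-2}\big(I(\varrho/2)+I(2\varrho)\big).$$
By (17), $I$ is polynomially bounded as $\varrho\to0$. Since $c>2$, iteration shows that it vanishes to infinite order there. We may therefore remove the cutoff at the origin in (18) and (19).

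As $\varrho\to\infty$, we have $\varrho^{-b-2}I(\varrho)\lesssim\varrho^{2z_0-s}\le1$. By (19), $E(1)<\infty$. Then (18) gives
$$E(1)\lesssim\lim_{\varrho\to\infty}\Big(\int_{|x|>\varrho}|x|^{-b}|Q(\nabla Z)|^2\Big)^{1/2}=0 .$$
Thus $U=U^*$. But $\omega_\infty U^*/|x|\notin L^2$, because $\mu<z_0$ and $\tilde h\in\dot W^2_\mu$. This proves the claim.

### Step 2: rescaling a hypothetical pair of solutions

Let $R_j=2^{j^2}$, and define
$$\psi(x)=\sum_{j\ge1}R_j^{-k}U_0(x/R_j).$$
The supports are disjoint, and $\psi$ has the stated decay. On each compact subset of $\mathbb R^3\setminus\{0\}$, $R_j^k\psi(R_jx)=U_0(x)$ for all large $j$.

Suppose that two different values $\tau_1,\tau_2$ admit $L^2$-Lipschitz solutions. Their initial velocities differ by $\tau\psi$, where $\tau=\tau_1-\tau_2\ne0$. For large $j$, apply Lemma 10 with
$$\lambda_j=R_j^{c-2},\qquad T_j=\lambda_j^{-1/2},\qquad\omega_j=r^{-3/2}\min\big((r/R_j)^{k+2},(r/R_j)^{-\mu}\big).$$
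These are $N$-weights with $N$ independent of $j$. Let $\chi_j=1$ on $[0,T_j/2]$, and let it decrease linearly to $0$ at $T_j$. Then
$$\vartheta(T_j)\to0,\qquad\|\psi\|_{1,\omega_j}\lesssim R_j^{-k-1}.$$
Since $\omega_j\le R_j^\mu r^{-3/2-\mu}$, we also have
$$[\chi_j'(y-\tau\psi)]_1\lesssim T_j^{-1}R_j^\mu e^{-\sqrt{\lambda_j}/2},$$
which decays faster than any power of $R_j$. Lemma 10 therefore gives
$$[W_j]_1\lesssim\lambda_j^{-1/2}R_j^{-k-1},\qquad[f_j]_{-1}=o\big(\lambda_j^{-1/2}R_j^{-k-1}\big).$$

Write $\varphi^\sharp=2\lambda_j\int_0^{T_j}e^{-2\lambda_jt}\varphi\,dt$. From (16),
$$(2\lambda_jm-\mathcal P)W_j^\sharp=\tau\chi_j^\sharp\,\mathcal P\psi+f_j^\sharp. \tag{20}$$
Here $\chi_j^\sharp\to1$. By the Cauchy–Schwarz inequality,
$$\|W_j^\sharp\|_{1,\omega_j}\lesssim R_j^{-k-1},\qquad\|f_j^\sharp\|_{-1,\omega_j}=o(R_j^{-k-1}).$$

Hence a subsequence of $R_j^kW_j^\sharp(R_jx)$ converges weakly in $H^1_{\rm loc}(\mathbb R^3\setminus\{0\})$ to some $\tilde U$. By lower semicontinuity,
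$$\omega_\infty\big(|\nabla\tilde U|+|\tilde U|/|x|\big)\in L^2.$$
The rescaled errors $R_j^{k+2}f_j^\sharp(R_jx)$ tend to $0$ in $H^{-1}_{\rm loc}(\mathbb R^3\setminus\{0\})$. By (F), locally uniformly away from the origin,
$$2\lambda_jR_j^2m(R_jx)\to m_1|x|^{-c},\qquad R_j(\nabla\log w)(R_jx)\to-bx/|x|^2 .$$
Passing to the limit in (20) gives $\mathcal T\tilde U=\tau\mathcal P_bU_0$. Then $U=U_0+\tilde U/\tau$ satisfies (17), which contradicts the claim. ∎
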